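\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\tr}{\operatorname{tr}}

\title[Compactly supported Fourier-Wigner multipliers]{An elementary proof of the equivalence of compactly supported Fourier and Fourier-Wigner multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samuelsen proved that a bounded, compactly supported function on phase space is a Fourier multiplier from $L^p$ to $L^q$ if and only if it is a Fourier-Wigner multiplier from $\cS^p$ to $\cS^q$. We give a short proof for all $1\leq p,q\leq\infty$, which writes each of the two multiplier operators as an integral of the other composed with contractions. The formula comes from Moyal's identity for one time-limited and one band-limited window. It needs no division lemma, interpolation or distribution theory, and it gives an explicit constant.
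\end{abstract}
\maketitle

\section{Introduction}
Many problems in harmonic analysis ask for which exponents a Fourier multiplier is bounded. On phase space $\R^{2d}$ we work with the symplectic Fourier transform
\[
\F_\sigma F(z)=\int_{\R^{2d}}F(w)e^{-2\pi i\sigma(z,w)}\,dw,\qquad \sigma\big((x,\xi),(y,\eta)\big)=y\cdot\xi-x\cdot\eta,
\]
and associate to $m\in L^\infty(\R^{2d})$ the operator $T_mF=\F_\sigma(m\F_\sigma F)$ on $L^2(\R^{2d})$. We write $m\in\mathcal{M}_{p,q}$ if the restriction of $T_m$ to the Schwartz class has a bounded linear extension from $L^p$ to $L^q$. Two central examples have compact support: the indicator function of the unit ball, and the Bochner-Riesz multiplier $m_\delta(z)=(1-|z|^2)_+^\delta$ with $\delta>0$.

Operators on $L^2(\R^d)$ have a Fourier transform of their own. With the time-frequency shifts
\[
\rho(x,\xi)f(t)=e^{-\pi i x\cdot\xi}e^{2\pi i\xi\cdot t}f(t-x),
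\]
the Fourier-Wigner transform of a trace class operator $S$ is $\F_WS(z)=\tr(S\rho(z)^*)$. The corresponding Fourier-Wigner multiplier is
\[
\fT_mS=\F_W^{-1}(m\F_WS).
\]
Let $\cS^p$ be the Schatten $p$-class, where $\cS^\infty$ consists of all bounded operators. Following \cite{SamMult}, we write $m\in\mathfrak{M}_{p,q}$ if the restriction of $\fT_m$ to $\cS^1$ has a bounded linear extension from $\cS^p$ to $\cS^q$. In both classes the norm of $m$ is the infimum of the norms of such extensions; the extension is unique unless $p=\infty$.

We give a new proof of the following theorem of Samuelsen \cite[Theorem 1.1]{SamMult}, and make its constant explicit.

\begin{theorem}\label{thm:main}
Let $1\leq p,q\leq\infty$, and let $m\in L^\infty(\R^{2d})$ be supported in a compact set $\Omega$. Then $m\in\mathcal{M}_{p,q}$ if and only if $m\in\mathfrak{M}_{p,q}$. In that case
\[
C^{-1}\|m\|_{\mathcal{M}_{p,q}}\leq\|m\|_{\mathfrak{M}_{p,q}}\leq C\|m\|_{\mathcal{M}_{p,q}},\qquad C=\Big(\frac{\pi}{2}\Big)^{2d}\,\big|\Omega+[-1,1]^{2d}\big|.
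\]
\end{theorem}

As observed in \cite{SamMult}, this carries Fefferman's ball multiplier theorem \cite{Fefferman} and the Bochner-Riesz problem over to operators.

\begin{corollary}
The indicator function of the unit ball in $\R^{2d}$ lies in $\mathfrak{M}_{p,p}$ only for $p=2$. Moreover, $m_\delta\in\mathfrak{M}_{p,p}$ if and only if $m_\delta\in\mathcal{M}_{p,p}$.
\end{corollary}

The proof in \cite{SamMult} combines Werner-Young's inequality \cite{Werner}, the convolution calculus of tempered operators, and an estimate from \cite{SamDec} that rests on a quantum version of Wiener's division lemma. Another route is to use the comparison between the $L^p$ norm of a band-limited symbol and the $\cS^p$ norm of its Weyl quantisation. That comparison goes back to Luef and Samuelsen \cite{LuefSam}, Mishra and Vemuri \cite{MishraVemuri} and M\"uller \cite{Mueller}, and its constants were improved by Liu \cite{Liu}. The shortest proof of it that we know \cite{SamPW} uses Werner-Young's inequality, the division lemma, and the theorem that Schwartz symbols give trace class operators.

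We use none of these results. As in \cite{LuefSam,SamMult}, we pass between functions and operators by means of windows, which multiplies the Fourier transform by an ambiguity function. Instead of dividing by this factor, we integrate over time-frequency shifts of the windows, and Moyal's identity turns the factor into a constant $\kappa$. If one window is time-limited and the other band-limited, only the shifts in the compact set $E=\Omega+[-1,1]^{2d}$ contribute. The result is the pair of identities
\begin{equation}\label{eq:main}
\fT_m=\frac1\kappa\int_E\Lambda_\zeta\,T_m\,B_\zeta\,d\zeta,\qquad T_m=\frac1\kappa\int_E B_\zeta\,\fT_m\,\Lambda_\zeta\,d\zeta,
\end{equation}
where $\Lambda_\zeta:L^r\to\cS^r$ and $B_\zeta:\cS^r\to L^r$ are contractions for every $r$. Both implications of Theorem \ref{thm:main} then follow from the triangle inequality.

Expansions of an operator in terms of shifted windows are well known; see D\"orfler and Torr\'esani \cite{DT} and Luef and McNulty \cite{LuefMcNulty}. What we have not found in the literature is the choice of windows that confines the integral to a compact set, and the resulting identities \eqref{eq:main}.

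\section{Preliminaries}
\subsection{Time-frequency analysis}
Inner products are linear in the first variable. The shifts $\rho(z)$ are unitary and strongly continuous in $z$, and the definition gives
\begin{equation}\label{eq:comm}
\rho(w)^*\rho(z)\rho(w)=e^{2\pi i\sigma(z,w)}\rho(z).
\end{equation}
The ambiguity function of $u,v\in L^2(\R^d)$ is $\cA(u,v)(z)=\langle u,\rho(z)v\rangle$. It is bounded by $\|u\|_2\|v\|_2$ and satisfies Moyal's identity \cite[Chapter 3]{Grochenig},
\begin{equation}\label{eq:Moyal}
\int_{\R^{2d}}\langle u_1,\rho(z)v_1\rangle\overline{\langle u_2,\rho(z)v_2\rangle}\,dz=\langle u_1,u_2\rangle\overline{\langle v_1,v_2\rangle}.
\end{equation}

\subsection{Operator theory}
Let $u\otimes v$ be the operator $f\mapsto\langle f,v\rangle u$. For $p<\infty$, each $S\in\cS^p$ has a singular value decomposition $S=\sum_ns_n\,e_n\otimes f_n$, with orthonormal systems $(e_n)$, $(f_n)$ and $s_n\geq0$, and $\|S\|_{\cS^p}=\|(s_n)\|_{\ell^p}$. For $1\leq p\leq\infty$ and any bounded operator $R$, trace duality states that
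\begin{equation}\label{eq:dual}
\|R\|_{\cS^p}=\sup\big\{|\tr(RS^*)|:S\text{ of finite rank},\ \|S\|_{\cS^{p'}}\leq1\big\},
\end{equation}
where the supremum is finite exactly when $R\in\cS^p$. See \cite[Chapters 1--3]{Simon}.

\subsection{Fourier analysis of operators}
The transform $\F_\sigma$ is unitary on $L^2(\R^{2d})$ and is its own inverse. The transform $\F_W$ extends to a unitary map from $\cS^2$ onto $L^2(\R^{2d})$ \cite{Pool}, and $\F_W(u\otimes v)=\cA(u,v)$. Thus $\fT_m$ is bounded on $\cS^2$. Pairing with rank-one operators shows that $\fT_mS$ equals the weak integral $\int m(z)\F_WS(z)\rho(z)\,dz$ used in \cite{SamMult}.

\section{Localisation operators and their basic properties}
For $u,v\in L^2(\R^d)$, define the localisation operator of a function $F$ and the Berezin transform of an operator $S$ by
\[
\Lambda_{u,v}F=\int_{\R^{2d}}F(w)\,\rho(w)u\otimes\rho(w)v\,dw,\qquad B_{u,v}S(w)=\langle S\rho(w)v,\rho(w)u\rangle.
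\]
The integral is understood weakly. The first lemma is known: it is a rank-one case of results of Werner \cite{Werner}. We prove it directly, by the convexity argument of Berezin \cite{Berezin} and Lieb \cite{Lieb}.

\begin{lemma}\label{lem:contraction}
For $1\leq p\leq\infty$, the maps $\Lambda_{u,v}:L^p\to\cS^p$ and $B_{u,v}:\cS^p\to L^p$ have norm at most $\|u\|_2\|v\|_2$. For $F\in L^2$ and $S\in\cS^2$,
\begin{equation}\label{eq:Fourier}
\F_W(\Lambda_{u,v}F)=\cA(u,v)\,\F_\sigma F,\qquad \F_\sigma(B_{u,v}S)=\overline{\cA(u,v)}\,\F_WS.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\|u\|_2=\|v\|_2=1$, and we drop the subscripts. The bound for $B$ is clear if $p=\infty$. If $p<\infty$, take a singular value decomposition of $S$ and put $k_n(w)=|\langle e_n,\rho(w)u\rangle\langle f_n,\rho(w)v\rangle|$. By Cauchy-Schwarz, Bessel's inequality gives $\sum_nk_n\leq1$, and \eqref{eq:Moyal} gives $\int k_n\leq1$. Hence, by Jensen's inequality,
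\[
\int|BS|^p\leq\int\Big(\sum_ns_nk_n\Big)^p\leq\int\sum_ns_n^pk_n\leq\|S\|_{\cS^p}^p.
\]

The weak definition of $\Lambda F$ says that $\tr((\Lambda F)S^*)=\int F\,\overline{BS}$ for $S$ of rank one, and so for $S$ of finite rank. The right-hand side is bounded by $\|F\|_{L^p}\|S\|_{\cS^{p'}}$. Rank-one $S$ show that $\Lambda F$ is a bounded operator, and then \eqref{eq:dual} gives $\|\Lambda F\|_{\cS^p}\leq\|F\|_{L^p}$. For $p=2$ the same formula shows that $B=\Lambda^*$.

If $F\in L^1\cap L^2$, the integral defining $\Lambda F$ converges in $\cS^1$, and \eqref{eq:comm} gives
\[
\F_W(\Lambda F)(z)=\int_{\R^{2d}}F(w)\langle\rho(w)u,\rho(z)\rho(w)v\rangle\,dw=\cA(u,v)(z)\,\F_\sigma F(z).
\]
The first identity in \eqref{eq:Fourier} follows by density, and the second is its adjoint.
\end{proof}

We now choose the windows. Let $Q=[-\frac12,\frac12]^d$, and consider the unit vectors
\[
g=\chi_Q,\qquad h(t)=\prod_{j=1}^d\frac{\sin\pi t_j}{\pi t_j}.
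\]
The Fourier transform of $h$ is $\chi_Q$. Since $h\geq(2/\pi)^d$ on $Q$, we have
\[
\kappa:=|\langle g,h\rangle|^2\geq(2/\pi)^{2d}.
\]

\begin{lemma}\label{lem:partition}
For $z,\zeta\in\R^{2d}$ let $\psi_\zeta(z)=\langle\rho(\zeta)g,\rho(z)g\rangle\,\overline{\langle\rho(\zeta)h,\rho(z)h\rangle}$. Then
\[
\int_E\psi_\zeta(z)\,d\zeta=\kappa
\]
for every measurable set $E$ containing $z+[-1,1]^{2d}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Moyal}, the integral over all of $\R^{2d}$ is $\langle\rho(z)h,\rho(z)g\rangle\overline{\langle h,g\rangle}=\kappa$. Write $z=(x,\xi)$ and $\zeta=(y,\eta)$. The functions $\rho(z)g$ and $\rho(\zeta)g$ are supported in $x+Q$ and $y+Q$, so the first factor of $\psi_\zeta(z)$ vanishes unless $y-x\in[-1,1]^d$. The Fourier transforms of $\rho(z)h$ and $\rho(\zeta)h$ are supported in $\xi+Q$ and $\eta+Q$, so the second factor vanishes unless $\eta-\xi\in[-1,1]^d$.
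\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We first establish \eqref{eq:main} on the Hilbert spaces $\cS^2$ and $L^2$, and then use it to transfer bounded extensions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
E=\Omega+[-1,1]^{2d},\qquad\Lambda_\zeta=\Lambda_{\rho(\zeta)g,\,g},\qquad B_\zeta=B_{\rho(\zeta)h,\,h}.
\]
By Lemma \ref{lem:contraction}, $\Lambda_\zeta$ and $B_\zeta$ are contractions for every exponent. They are also norm continuous in $\zeta$, because they are additive in the first window and $\rho$ is strongly continuous. The integrals over the compact set $E$ below therefore converge in operator norm.

For $S\in\cS^2$ and $F\in L^2$, \eqref{eq:Fourier} gives
\[
\F_W(\Lambda_\zeta T_mB_\zeta S)=\psi_\zeta\,m\,\F_WS,\qquad\F_\sigma(B_\zeta\fT_m\Lambda_\zeta F)=\psi_\zeta\,m\,\F_\sigma F.
\]
By Lemma \ref{lem:partition}, $m\int_E\psi_\zeta\,d\zeta=\kappa m$. Integrating over $E$, which Fubini's theorem allows since $|\psi_\zeta|\leq1$, proves \eqref{eq:main}.

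Suppose that $m\in\mathfrak{M}_{p,q}$, and let $V:\cS^p\to\cS^q$ be a bounded extension of $\fT_m$. Then
\[
\frac1\kappa\int_EB_\zeta V\Lambda_\zeta\,d\zeta:L^p\to L^q
\]
has norm at most $\kappa^{-1}|E|\,\|V\|\leq C\|V\|$. Since $\Lambda_\zeta$ maps Schwartz functions into $\cS^1$, where $V=\fT_m$, this operator extends $T_m$ by \eqref{eq:main}. Thus $m\in\mathcal{M}_{p,q}$ and $\|m\|_{\mathcal{M}_{p,q}}\leq C\|m\|_{\mathfrak{M}_{p,q}}$.

Conversely, suppose that $m\in\mathcal{M}_{p,q}$, and let $U:L^p\to L^q$ be a bounded extension of $T_m$. Then
\[
\frac1\kappa\int_E\Lambda_\zeta UB_\zeta\,d\zeta:\cS^p\to\cS^q
\]
has norm at most $C\|U\|$. By \eqref{eq:main} it extends $\fT_m$, provided that $UB_\zeta S=T_mB_\zeta S$ for $S\in\cS^1$. To check this, note that $B_\zeta S$ is integrable. It also lies in $C_0$, since by \eqref{eq:Fourier} its Fourier transform is a product of two $L^2$ functions. Hence $B_\zeta S$ is a limit of Schwartz functions in $L^2$ and $L^p$ simultaneously, even for $p=\infty$, so $U$ and $T_m$ agree on it. Thus $m\in\mathfrak{M}_{p,q}$ and $\|m\|_{\mathfrak{M}_{p,q}}\leq C\|m\|_{\mathcal{M}_{p,q}}$.
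\end{proof}

\begin{remark}
No constant smaller than $|\Omega|$ can work in Theorem \ref{thm:main} for all $p$ and $q$. Indeed, let $m=\chi_\Omega$. Then $\|\fT_mS\|_{\cS^\infty}\leq\|\fT_mS\|_{\cS^2}\leq\|S\|_{\cS^1}$, so $\|m\|_{\mathfrak{M}_{1,\infty}}\leq1$. On the other hand, $T_m$ is convolution with $\F_\sigma\chi_\Omega$, so $\|m\|_{\mathcal{M}_{1,\infty}}=\|\F_\sigma\chi_\Omega\|_{L^\infty}=|\Omega|$. For balls of radius $R\geq1$, the order $R^{2d}$ of $C$ is therefore the best possible among constants independent of the exponents. For particular exponents one can do better; for $p=q=2$ the two norms are equal.
\end{remark}

\end{document}
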